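# A short proof that vortex sheets of arbitrary sign have infinitely many admissible Euler solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengual and Székelyhidi proved that a vortex sheet on a closed $C^{5,\alpha}$ curve, with nontrivial $C^{4,\alpha}$ strength of arbitrary sign, is the initial datum of infinitely many bounded admissible weak solutions of the planar Euler equations. We give a short proof that needs only a $C^{1,\alpha}$ curve and a $C^{\alpha}$ strength. The subsolution is an explicit superposition of expanding vortex blobs, corrected by two integrations in time. As in the original work, the solutions are smooth outside a zone of width $O(t)$, and every dissipation rate below $\frac1{48}\int|\varpi|^3$ is attained, where $\varpi$ is the strength.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Let $z:\mathbb T=\mathbb R/\ell\mathbb Z\to\mathbb C$ be the positively oriented arc-length parametrization of a simple closed curve $\Gamma$. Write $\tau=z'$ for the tangent, $n=i\tau$ for the inner normal, and $d(x)=\operatorname{dist}(x,\Gamma)$. The vortex sheet of strength $\varpi:\mathbb T\to\mathbb R$ has velocity
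$$
v_0(x)=\frac{i}{2\pi}\int_{\mathbb T}\frac{x-z(s)}{|x-z(s)|^2}\,\varpi(s)\,ds .
$$

We use the definitions of [MS]. A *weak solution* on $[0,T]$ is a bounded pair $(v,p)$, weak-$*$ continuous in time, such that $\operatorname{div}v=0$ and
$$
\int_0^t\!\!\int \big(v\cdot\partial_t\Psi+v\otimes v:\nabla\Psi+p\operatorname{div}\Psi\big)=\int v(t)\cdot\Psi(t)-\int v_0\cdot\Psi(0)
$$
for all $t\in[0,T]$ and $\Psi\in C^1_c(\mathbb R^3;\mathbb R^2)$. With $e=\frac12|v|^2$, its *dissipation* is given by
$$
\langle \mathcal D(t),\psi\rangle=\int_0^t\!\!\int\big(e\,\partial_t\psi+(e+p)\,v\cdot\nabla\psi\big)-\int e(t)\psi(t)+\int e(0)\psi(0),\qquad \psi\in C_c^1(\mathbb R^3).
$$
The solution is *admissible* if $\mathcal D$ has compact support and $\langle\mathcal D(t),1\rangle\ge0$ for every $t\in[0,T]$.

### Previous results

Delort [De] constructed global weak solutions for sheets of one sign. Székelyhidi [Sz] used the convex integration method of De Lellis and Székelyhidi [DS] to obtain infinitely many admissible solutions for the flat sheet. For the local energy inequality in the flat case, see Gebhard and Kolumbán [GK]. For curved sheets, the known result is the following.

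**Theorem** (Mengual–Székelyhidi [MS, Theorem 1.1]). *If $z\in C^{5,\alpha}$, $\varpi\in C^{4,\alpha}$ and $\varpi\not\equiv0$, then on some interval $[0,T]$ there are infinitely many admissible weak solutions with datum $v_0$.*

I know of no proof other than the original one, which develops the approach of [CCF, FS] to the Muskat problem. The recent preprint [A] gives an energy-admissible solution for every divergence-free $L^2$ datum on the torus. That statement does not contain the theorem above, which concerns bounded solutions in the plane with compactly supported dissipation. We do not use it.

### The result

**Theorem 1.** *Let $0<\beta<\alpha<1$, $z\in C^{1,\alpha}$ and $\varpi\in C^\alpha$. Let $\gamma\in C^\alpha(\mathbb T;\mathbb R)$ satisfy $\gamma<\frac1{48}|\varpi|^3$ everywhere. Then there are $T,M,C>0$ and infinitely many weak solutions on $[0,T]$ with datum $v_0$ such that:*

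1. *In $\{t>0,\ d>Mt\}$ the solution is smooth and irrotational, and $\mathcal D$ is supported in $\{d\le Mt\}$.*
2. *For every $t\in[0,T]$ we have $\langle\mathcal D(t),1\rangle\ge t\int_{\mathbb T}\gamma\,ds$, with equality for almost every $t$.*
3. *For almost every $t$ and all $\psi\in C_c^1(\mathbb R^3)$,*
$$
\Big|\langle\mathcal D(t),\psi\rangle-t\int_{\mathbb T}\gamma(s)\,\psi(0,z(s))\,ds\Big|\le Ct^{1+\beta}\|\psi\|_{C^1}.
$$

If $\varpi\not\equiv0$, take $\gamma=\frac1{48}|\varpi|^3-\delta$ with $\delta>0$ so small that $\int\gamma>0$. The solutions are then admissible. This proves the theorem of Mengual and Székelyhidi with four fewer derivatives on both the curve and the strength.

The paper [MS] also has two supplements, its Theorems 1.2 and 1.3, which relate the dissipation rate to the exact width of the turbulence zone. Theorem 1 reaches all the total rates found there and gives a localized version. Our zone is wider, however, and we do not claim that exact relation.

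### What is simpler

In [MS] the sheet is split into several sheets, and the Reynolds stress solves a boundary value problem in the thin annulus between them. This leads to five compatibility conditions. Meeting them takes a third-order expansion in time of the curve and the strength, higher-order estimates for Birkhoff–Rott operators between nearby curves, and a fixed point argument.

None of these ingredients is used here. The construction has three steps.

1. Replace each point of the sheet by a blob that translates and expands at constant speed. This solves the relaxed equations up to a force $O(t^{\alpha-1})$ supported in a layer of width $O(t)$.
2. Since this force is integrable in time, absorb it into the velocity.
3. The resulting quadratic error is antiholomorphic outside the layer. Cut off its primitive. The cutoff error is a gradient plus a rotated gradient. The first goes into the pressure and the second into the velocity.

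The last step is the reason no compatibility conditions appear.

The one-dimensional profile in Step 1 is a smooth version of the one in [Sz]. Letting it move with the mean velocity of the sheet and open at a variable speed follows [MS]. Vortex blobs are classical [CB], and vorticity spread over a growing core is used for subsolutions in [GHM]. Absorbing an error into a time derivative is familiar from temporal correctors, as in [BV].

We quote two results, both also quoted in [MS]: the boundary behaviour of Cauchy integrals, and the general subsolution criterion. We use no lemma proved in [MS].

## 2. Notation and quoted results

Throughout, $0<t\le T\le\frac12$, and $T$ is decreased finitely many times. Implicit constants may depend on the data and on fixed auxiliary functions, but not on $t,x,s$. A bar denotes complex conjugation, $a\cdot b=\operatorname{Re}(\bar ab)$, and $D^j$ denotes spatial derivatives of order $j$.

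Put $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$. Then
$$
\partial v=\operatorname{div}v+i\operatorname{curl}v,\qquad \bar\partial q=\nabla q\quad\text{for real }q.
$$
Identify the traceless symmetric matrix $\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$ with $R=a+ib$. Its operator norm is $|R|$ and its divergence is $\partial R$. The traceless part of $v\otimes v$ corresponds to $\frac12v^2$. The Euler–Reynolds system therefore reads
$$
\partial_tV+\partial\big(\tfrac12V^2+R\big)+\nabla q=0,\qquad \operatorname{div}V=0,\qquad q\text{ real}.\tag{1}
$$

**Theorem A** (subsolution criterion; [DS], in the form of [Sz, Theorem 1.3] and [BSW, Theorem 6]). *Let $(V,R,q)$ be a bounded continuous distributional solution of (1) on $(0,T)\times\mathbb R^2$. Let $U$ be a nonempty bounded subdomain, and let $k$ be bounded and continuous, with*
$$
k>|R|\ \text{ in }U,\qquad k=R=0\ \text{ outside }U.
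$$
*Put $e_*=\frac12|V|^2+k$. Then there are infinitely many bounded distributional solutions $v$ of the Euler equations on $(0,T)\times\mathbb R^2$, with pressure $p=q-e_*$, such that $v=V$ a.e. outside $U$ and $\frac12|v|^2=e_*$ a.e.*

The criterion is local: it only adds perturbations supported in $U$, so the ambient domain plays no role.

Let $K(x)=\frac{x}{2\pi|x|^2}=\nabla\big(\frac1{2\pi}\log|x|\big)$, so that $\partial K=\delta_0$. Write
$$
\mathcal Ch=K*h,\qquad \mathcal C_\Gamma A(x)=\int_{\mathbb T}K(x-z(s))A(s)\,ds .
$$
Thus $v_0=i\,\mathcal C_\Gamma\varpi$.

**Theorem B** (Plemelj–Privalov; [Mu, Chapter 2]). *Let $z\in C^{1,\alpha}$ and $A\in C^\alpha(\mathbb T;\mathbb C)$, with $0<\alpha<1$. Then $\mathcal C_\Gamma A$ is bounded, and is $\alpha$-Hölder up to the boundary on each side of $\Gamma$. The inner and outer limits of $v_0$ are $B-\frac12\varpi\tau$ and $B+\frac12\varpi\tau$, for a function $B\in C^\alpha(\mathbb T;\mathbb C)$.*

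We also need three elementary facts.

*Helmholtz decomposition.* For $h\in C_c^\infty(\mathbb R^2;\mathbb C)$, the identity $h=\mathcal C\partial h$ says that
$$
h=\mathbb Ph+\nabla\Pi h,\qquad \mathbb Ph:=i\,\mathcal C\operatorname{curl}h,\qquad \Pi h:=\operatorname{Re}\mathcal C\bar h .\tag{2}
$$
Here $\partial\mathbb Ph=i\operatorname{curl}h$. So $\mathbb Ph$ is divergence free, and antiholomorphic off the support of $h$.

*The field of a bump.* If $h$ is smooth and supported in a fixed disc, then
$$
|D^j\mathcal Ch(y)|\lesssim\|h\|_{C^j}(1+|y|)^{-1-j},\quad\text{with exponent }-2-j\text{ if }\textstyle\int h=0 .\tag{3}
$$
For bounded $y$, put the derivatives on $h$. For large $y$, put them on $K$, and subtract $D^jK(y)$ when $\int h=0$.

*Geometry.* Since $\Gamma$ is a simple $C^1$ curve, it satisfies the chord-arc bound $|z(s)-z(s')|\gtrsim|s-s'|$, with distance measured in $\mathbb T$. If $z(s_x)$ is a nearest point to $x$, it follows that $|x-z(s)|\gtrsim d(x)+|s-s_x|$. Hence
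$$
\int_{\mathbb T}\frac{ds}{t+|x-z(s)|}\lesssim|\log t|,\qquad \int_{\mathbb T}\frac{ds}{(t+|x-z(s)|)^2}\lesssim\frac1{t+d(x)} .\tag{4}
$$
Also, for fixed $M$ the set $\{d\le Mt\}$ has area $O(t)$.

## 3. Thin layers

A *profile* is a compactly supported function $a(s,\xi)$ on $\mathbb T\times\mathbb R^2$, smooth in $\xi$, such that each $D_\xi^ja$, $j\ge0$, is $\alpha$-Hölder in $s$ uniformly in $\xi$. Its *layer* is
$$
[a](t,x)=\frac1t\int_{\mathbb T}a\Big(s,\frac{x-z(s)}t\Big)\,ds .
$$
This function is smooth for $t>0$. If $a$ vanishes for $|\xi|\ge M$, then $[a]$ vanishes for $d\ge Mt$. A change of variables gives
$$
\int[a]\,h\,dx=t\int_{\mathbb T}\!\int a(s,\xi)\,h(z(s)+t\xi)\,d\xi\,ds .\tag{5}
$$

To describe a function $h(t,x)$ at scale $t$ near $\Gamma$, we write $h\sim h_0$ if, for every $j\ge0$,
$$
D^j_\xi h_0(s,\xi)=O(1),\qquad D_\xi^j\big(h(t,z(s)+t\xi)-h_0(s,\xi)\big)=O(t^\alpha),
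$$
uniformly for $s\in\mathbb T$ and $\xi$ in bounded sets. This relation respects sums and products, and it implies $t\,Dh\sim D_\xi h_0$.

**Lemma 2.** *Let $a$ and $\mu$ be profiles with $\int\mu(s,\eta)\,d\eta=1$ for all $s$. Put $A(s)=\int a(s,\eta)\,d\eta$.*

*(a) $[a]\sim\int_{\mathbb R}a(s,\xi-r\tau(s))\,dr$. In particular $|D^j[a]|\lesssim t^{-j}$.*

*(b) $\mathcal C(t^{-1}[a])$ is bounded, and tends to $\mathcal C_\Gamma A$ locally uniformly off $\Gamma$ as $t\to0$.*

*(c) $i\,\mathcal C(t^{-1}[\varpi\mu])\sim B-\frac12\varpi\tau\int\operatorname{sgn}\big((\xi-\eta)\cdot n\big)\,\mu(s,\eta)\,d\eta$, where $B,\varpi,\tau,n$ are evaluated at $s$.*

*Proof.* (a) We have
$$
[a](t,z(s)+t\xi)=\int_{|r|\le \ell/(2t)}a\Big(s+tr,\ \xi-\frac{z(s+tr)-z(s)}t\Big)\,dr .
$$
For bounded $\xi$, only bounded $r$ contribute, by the chord-arc bound. For such $r$ the difference quotient is $r\tau(s)+O(t^\alpha)$, and replacing $s+tr$ by $s$ in the first argument costs $O(t^\alpha)$. The same argument applies to $D_\xi^ja$.

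(b) Fix $s$ and put $b_{s'}=a(s',\cdot)-A(s')\mu(s,\cdot)$, which has integral zero. By Fubini's theorem and the homogeneity of $K$,
$$
\mathcal C(t^{-1}[a])(x)=\int\mathcal C_\Gamma A(x-t\eta)\,\mu(s,\eta)\,d\eta+\frac1t\int_{\mathbb T}(\mathcal Cb_{s'})\Big(\frac{x-z(s')}t\Big)\,ds'=:I_1+I_2 .
$$
By Theorem B, $I_1$ is bounded and has the stated limit. By (3),
$$
t^j|D^jI_2|\lesssim\int_{\mathbb T}\frac{t\,\|b_{s'}\|_{C^j}}{(t+|x-z(s')|)^2}\,ds' .\tag{6}
$$
So $|I_2|\lesssim t/(t+d)$ by (4), which proves (b).

(c) Use the same splitting with $a=\varpi\mu$ and $x=z(s)+t\xi$, where $\xi$ is bounded. Now
$$
\|b_{s'}\|_{C^j}\lesssim|s-s'|^\alpha,\qquad t+|x-z(s')|\gtrsim t+|s-s'|.
$$
Since $\alpha<1$, the right side of (6) is $O(t^\alpha)$. Next,
$$
iI_1=\int v_0(z(s)+t\eta)\,\mu(s,\xi-\eta)\,d\eta ,
$$
where only bounded $\eta$ contribute. Within distance $O(t)$ of $z(s)$, the curve stays within $O(t^{1+\alpha})$ of its tangent line. Theorem B therefore gives
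$$
v_0(z(s)+t\eta)=B-\tfrac12\varpi\tau\operatorname{sgn}(\eta\cdot n)+O(t^\alpha)
$$
outside a strip $|\eta\cdot n|\le Ct^\alpha$. The strip contributes $O(t^\alpha)$ because $v_0$ is bounded. Derivatives in $\xi$ fall on $\mu$, so they obey the same estimate. $\square$

## 4. The subsolution

### Parameters

Let $\phi\in C_c^\infty(-1,1)$ be an even probability density, and let $c\in C^\alpha(\mathbb T)$ be positive. Put
$$
H(\lambda)=\int_0^\lambda\phi,\qquad g(\lambda)=\int_\lambda^\infty r\phi(r)\,dr,\qquad m_1=\int g\phi,\qquad m_2=\int g .
$$
Then $g\ge0$, and both $g$ and $H^2-\frac14$ are supported in $[-1,1]$. We choose $\phi$ and $c$ so that
$$
W:=m_1c\,\varpi^2-m_2c^2|\varpi|>\gamma\quad\text{on }\mathbb T.\tag{7}
$$
To see that this is possible, let $\phi\to\frac12\mathbf 1_{[-1,1]}$ in $L^1$. Then $g\to\frac14(1-\lambda^2)_+$ uniformly, so $m_1\to\frac16$ and $m_2\to\frac13$. If also $c\to\frac14|\varpi|$ uniformly, then $W\to\frac1{48}|\varpi|^3$ uniformly.

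For each $s$, define coordinates $(\sigma,\lambda)$ in the $\xi$-plane by
$$
\xi=B(s)+c(s)\big(\sigma\tau(s)+\lambda n(s)\big).
$$
Thus $d\xi=c^2\,d\sigma\,d\lambda$, $\bar\partial_\xi\lambda=n/c$ and $\partial_\xi\lambda=\bar n/c$. In these coordinates Lemma 2(a) reads $[a]\sim c\int a\,d\sigma$.

Let $L=\max(|B|+2c)$. Fix a smooth probability density $\zeta(\xi)$ that is positive exactly on $\{|\xi|<5L\}$. Then
$$
[\zeta]>0\ \text{ exactly where }d<5Lt,\qquad [\zeta]\gtrsim1\ \text{ where }d\le4Lt .\tag{8}
$$
For the lower bound, integrate over $|s-s_x|\le Lt/2$.

### Step 1. Expanding blobs

Let $\mu=c^{-2}\phi(\sigma)\phi(\lambda)$. Define a vorticity, its flux and its velocity by
$$
\omega=t^{-1}[\varpi\mu],\qquad J=t^{-1}[\varpi\mu\,\xi],\qquad u=i\,\mathcal C\omega .
$$
Define a stress and a pressure by
$$
S=\big[\varpi\,\phi(\sigma)g(\lambda)\,\tau n\big],\qquad q_0=\Big[\frac{\varpi^2}{2c}\,\phi(\sigma)\big(H(\lambda)^2-\tfrac14\big)\Big].
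$$
The complex product $\tau n$ represents the shear matrix $\tau\otimes n+n\otimes\tau$. The layers $\omega,J,S,q_0$ vanish for $d\ge Lt$.

The identity $\partial_t\big(t^{-2}\mu(s,y/t)\big)=-t^{-3}\operatorname{div}_\xi(\xi\mu)(s,y/t)$ gives
$$
\partial_t\omega=-\operatorname{div}J=-\operatorname{curl}(iJ).
$$
Hence $\partial_tu=-\mathbb P(iJ)$. Also $\partial u=i\omega$, so $\operatorname{div}u=0$ and $\partial(\frac12u^2)=i\omega u$. By (2),
$$
\partial_tu+\partial\big(\tfrac12u^2+S\big)+\nabla\big(q_0-\Pi(iJ)\big)=f,\qquad f:=i(\omega u-J)+\partial S+\nabla q_0 .\tag{9}
$$

With $\phi,g,H$ evaluated at $\lambda$, Lemma 2 gives
$$
\begin{gathered}
t\omega\sim\frac{\varpi\phi}c,\qquad tJ\sim\frac{\varpi\phi}c\,(B+c\lambda n),\qquad u\sim B-\varpi H\tau,\\
S\sim c\,\varpi g\,\tau n,\qquad q_0\sim\frac{\varpi^2}2\big(H^2-\tfrac14\big).
\end{gathered}\tag{10}
$$
Use $i\tau=n$, $in=-\tau$, $g'=-\lambda\phi$ and $H'=\phi$. The three terms of $tf$ then satisfy
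$$
it(\omega u-J)\sim\varpi\lambda\phi\,\tau-\frac{\varpi^2H\phi}c\,n,\qquad t\,\partial S\sim-\varpi\lambda\phi\,\tau,\qquad t\nabla q_0\sim\frac{\varpi^2H\phi}c\,n .
$$
The right sides sum to zero, so $tf\sim0$. Every point with $d\le Lt$ has the form $z(s)+t\xi$ with $|\xi|\le L$. Therefore
$$
|D^jf|\lesssim t^{\alpha-1-j},\qquad f=0\ \text{ for }d\ge Lt .\tag{11}
$$

### Step 2. Absorbing the force

We split $f$ into bumps. By the definition of $[\zeta]$,
$$
f(t,x)=t^{\alpha-2}\int_{\mathbb T}h_{s,t}\Big(\frac{x-z(s)}t\Big)\,ds,\qquad h_{s,t}(\xi):=t^{1-\alpha}\,\zeta(\xi)\,\frac{f}{[\zeta]}(t,z(s)+t\xi).
$$
By (8), (11) and Lemma 2(a), the functions $h_{s,t}$ are supported in a fixed disc and bounded in every $C^j$. Apply (3) to their real and imaginary parts and rescale. This gives
$$
|\Pi f|\lesssim\int_{\mathbb T}\frac{t^\alpha\,ds}{t+|x-z(s)|},\qquad |D^j\mathbb Pf|\lesssim\int_{\mathbb T}\frac{t^\alpha\,ds}{(t+|x-z(s)|)^{2+j}} .\tag{12}
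$$
Using (4), and integrating the case $j=1$ over $x$, we obtain
$$
|\Pi f|\lesssim t^\beta,\qquad |\mathbb Pf|\lesssim\frac{t^\alpha}{t+d},\qquad \|D\mathbb Pf\|_{L^1}\lesssim t^{\alpha-1}.
$$

We can therefore define the continuous divergence-free field
$$
w(t)=-\int_0^t\mathbb Pf(t')\,dt' .
$$
It satisfies $\partial_tw=-f+\nabla\Pi f$ and
$$
|w|\lesssim\min\{t^\alpha,\ t^{1+\alpha}/d\},\qquad \|Dw\|_{L^1}\lesssim t^\alpha .\tag{13}
$$
Moreover, $w(t)$ is antiholomorphic in $\{d>Lt\}$, because $f(t')$ vanishes there for all $t'\le t$. By (12), $w=O(|x|^{-2})$ at infinity.

### Step 3. Localizing the quadratic error

Replacing $u$ by $u+w$ changes the quadratic term by
$$
F=\tfrac12(u+w)^2-\tfrac12u^2 .
$$
The function $\bar F(t,\cdot)$ is holomorphic in $\{d>Lt\}$. Since $u$ is bounded by Lemma 2(b), we have $|F|\lesssim t^{1+\alpha}/d$, and $F=O(|x|^{-2})$ at infinity.

The integral of $\bar F$ over any closed path in $\{d>Lt\}$ vanishes. Indeed, the set $\{d\le Lt\}$ is compact and connected, so the path has the same winding number about all its points. By Cauchy's theorem the integral is that multiple of the integral over a large circle. The latter tends to zero as the radius grows.

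We now construct a small primitive. The chord-arc bound and $z\in C^{1,\alpha}$ give $d(z(s)\pm rn(s))\ge r-Cr^{1+\alpha}$. Fix $r_0>0$ such that
$$
d(z(s)\pm rn(s))\ge r/2\qquad\text{for }0\le r\le r_0 .
$$
For each sign, the points $z(s)\pm r_0n(s)$ form a compact subset of one component of $\mathbb R^2\setminus\Gamma$. They can thus be joined to a fixed point $x_\pm$ by paths of bounded length whose distance from $\Gamma$ is bounded below. Take $T$ so small that these paths lie in $\{d>LT\}$ and $5LT\le r_0$.

Every $x$ with $d(x)>2Lt$ has the form $z(s)\pm d(x)n(s)$. The normal segment from $x$ to $z(s)\pm r_0n(s)$ lies in $\{d>Lt\}$. Hence the formula
$$
\overline{G(t,x)}=\frac12\int_{x_\pm}^x\overline{F(t,y)}\,dy ,
$$
with the integral taken along any path in $\{d>Lt\}$, defines a smooth function of $(t,x)$ on $\{d>2Lt\}$. It satisfies
$$
\bar\partial G=F,\qquad \partial G=0 .
$$
For $2Lt<d<5Lt$, integration along the paths just described gives
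$$
|G|\lesssim t^{1+\alpha}\Big(1+\int_{2Lt}^{r_0}\frac{dr}r\Big)\lesssim t^{1+\beta}.
$$

Choose a smooth real cutoff $\theta(t,x)$ with $\theta=0$ for $d\le3Lt$, $\theta=1$ for $d\ge4Lt$, and $|D^j\theta|\lesssim t^{-j}$. For example, mollify a suitable function of $d/t$ at scale $Lt/4$. Cauchy's estimates for $\bar G$ give
$$
|D^j(\theta G)|\lesssim t^{1+\beta-j}\qquad\text{for }d\le4Lt .\tag{14}
$$
Write
$$
\partial(\theta G)=G\,\partial\theta=\chi_1+i\chi_2
$$
with $\chi_1,\chi_2$ real. These functions vanish for $d\ge4Lt$, and their derivatives of order $j$ are $O(t^{\beta-j})$. Since $\partial$ and $\bar\partial$ commute,
$$
\partial\big(\bar\partial(\theta G)\big)=\nabla\chi_1+i\nabla\chi_2 .\tag{15}
$$
The first term is a gradient. The second is divergence free, so we can absorb it into the velocity without applying $\mathbb P$. Put
$$
\tilde w(t)=-\int_0^ti\nabla\chi_2(t')\,dt' .
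$$
This field is continuous and divergence free, and it vanishes for $d\ge4Lt$. Since the support of $\chi_2(t')$ has area $O(t')$,
$$
\|\tilde w\|_{L^\infty}+\|D\tilde w\|_{L^1}\lesssim\int_0^t(t')^{\beta-1}\,dt'\lesssim t^\beta .\tag{16}
$$

Our subsolution is
$$
V=u+w+\tilde w,\qquad R=S+\tfrac12(u^2-V^2)+\bar\partial(\theta G),\qquad q=q_0-\Pi(iJ)-\Pi f-\chi_1 .
$$

**Proposition 3.** *The triple $(V,R,q)$ is a bounded continuous solution of (1) on $(0,T]\times\mathbb R^2$. The functions $q$, $\partial_tV$ and $\frac12V^2+R$ are smooth. Moreover:*

*(a) In $\{d>4Lt\}$, the field $V$ is smooth and irrotational, and $R=0$.*

*(b) $\|V-u\|_{L^\infty}+\|D(V-u)\|_{L^1}+\|R-S\|_{L^\infty}\lesssim t^\beta$.*

*(c) As $t\to0$, $V\to v_0$ and $q$ converges, both locally uniformly off $\Gamma$.*

*Proof.* We have $\frac12V^2+R=\frac12u^2+S+\bar\partial(\theta G)$. By (9) and (15), the left side of the momentum equation in (1) is
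$$
f+\partial_tw+\partial_t\tilde w+(\nabla\chi_1+i\nabla\chi_2)-\nabla\Pi f-\nabla\chi_1=0 .
$$
The continuity and smoothness statements follow from the definitions.

For $d>4Lt$ we have $S=\tilde w=0$ and $\theta=1$. There $V=u+w$ is antiholomorphic and $R=-F+\bar\partial G=0$. This proves (a). Part (b) follows from (a), (13), (14), (16) and the boundedness of $u$.

Lemma 2(b) applies to $u$ and to $\Pi(iJ)$. The layers $S$ and $q_0$ are bounded and vanish for $d\ge Lt$. All remaining terms are $O(t^\beta)$. This proves boundedness and (c). $\square$

## 5. Proof of Theorem 1

### The energy lost by the mean flow

For $t>0$, both $V(t)$ and $R(t)$ lie in $L^\infty\cap W^{1,1}_{\rm loc}$, so the product rule applies. Take the scalar product of (1) with $V$. The term $\partial(\frac12V^2)=i(\operatorname{curl}V)V$ is orthogonal to $V$, and we obtain
$$
\partial_t\tfrac12|V|^2+\operatorname{div}(qV+R\bar V)=-Q,\qquad Q:=-\operatorname{Re}\big(\bar R\,\bar\partial V\big).\tag{17}
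$$

By (10),
$$
t\,\bar\partial u\sim-\frac{\varpi\phi(\lambda)}c\,\tau n .
$$
In particular $|\bar\partial u|\lesssim1/t$ on $\{d\le4Lt\}$. This set has area $O(t)$ and contains the supports of $R$ and $S$. Proposition 3(b) gives
$$
\big\|Q+\operatorname{Re}(\bar S\,\bar\partial u)\big\|_{L^1}\le\|(R-S)\,\bar\partial u\|_{L^1}+\|R\,\bar\partial(V-u)\|_{L^1}\lesssim t^\beta .
$$
Hence $\|Q\|_{L^1}\lesssim1$. Now apply (5) to the layer $S$, using $|\tau n|=1$ and $d\xi=c^2\,d\sigma\,d\lambda$. For $\psi\in C_c^1(\mathbb R^3)$ we get
$$
\int Q\,\psi(t)\,dx=\int_{\mathbb T}m_1c\,\varpi^2\,\psi(0,z(s))\,ds+O(t^\beta)\|\psi\|_{C^1}.\tag{18}
$$

### The energy of the fluctuations

Define
$$
k=\big[\,|\varpi|\,\phi(\sigma)g(\lambda)\big]+\big[(W-\gamma)\zeta\big]+\varepsilon(t)\,[\zeta],
$$
where the number $\varepsilon(t)$ is determined by
$$
\int k(t)\,dx=\int_0^t\!\!\int Q-t\int_{\mathbb T}\gamma\,ds .\tag{19}
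$$
By (5) and the definition of $W$, the left side of (19) equals
$$
t\int_{\mathbb T}(m_1c\,\varpi^2-\gamma)\,ds+t\ell\,\varepsilon(t).
$$
So $\varepsilon$ is continuous, and $\varepsilon(t)=O(t^\beta)$ by (18). Thus $k$ is bounded and continuous. Another application of (5) gives
$$
\int k(t)\psi(t)\,dx=t\int_{\mathbb T}(m_1c\,\varpi^2-\gamma)\,\psi(0,z(s))\,ds+O(t^{1+\beta})\|\psi\|_{C^1}.\tag{20}
$$

The first term of $k$ is at least $|S|$. By (7), for small $T$ we therefore have
$$
k\ge|S|+\tfrac12\min_{\mathbb T}(W-\gamma)\,[\zeta].
$$
Let $M=5L$ and $U=\{0<t<T,\ d<Mt\}$.

- Where $d\le4Lt$, we have $[\zeta]\gtrsim1$ and $|R|\le|S|+Ct^\beta$. So $k>|R|$ if $T$ is small.
- Where $4Lt<d<5Lt$, we have $k>0=|R|$.
- Outside $U$, we have $k=R=0$.

Theorem A now gives infinitely many bounded solutions $v$, with $p=q-e_*$ and $e_*=\frac12|V|^2+k$.

### The initial datum

Since $\partial_tv$ is the divergence of a bounded field, $v$ has a weak-$*$ continuous representative on $[0,T]$. This representative satisfies the weak formulation between any two times.

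For almost every $t$, we have $v(t)=V(t)$ on $\{d>Mt\}$ and $e(t)=e_*(t)$. The functions $V$ and $e_*$ are continuous for $t>0$, and local $L^2$ norms are weakly lower semicontinuous. Hence, for *every* $t\in(0,T]$,
$$
v(t)=V(t)\ \text{ a.e. on }\{d>Mt\},\qquad e(t)\le e_*(t)\ \text{ a.e.}\tag{21}
$$
Proposition 3(c) now gives $v(0)=v_0$.

The pressure is bounded, is continuous for $t>0$, and converges off $\Gamma$ as $t\to0$. It therefore extends weak-$*$ continuously to $[0,T]$. Thus $(v,p)$ is a weak solution with datum $v_0$.

### The dissipation

Almost everywhere in space-time, $e=\frac12|V|^2+k$ and $e+p=q$. Test (17) with $\psi$ on $[t_0,t]$ and let $t_0\to0$. This is legitimate by Proposition 3 and the bound $\|Q\|_{L^1}\lesssim1$. Inserting the result in the definition of $\mathcal D$ gives
$$
\begin{aligned}
\langle\mathcal D(t),\psi\rangle={}&\int_0^t\!\!\int Q\psi-\int k(t)\psi(t)+\int(e_*-e)(t)\,\psi(t)\\
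&+\int_0^t\!\!\int\Big(k\,\partial_t\psi+\big(q(v-V)-R\bar V\big)\cdot\nabla\psi\Big).
\end{aligned}\tag{22}
$$

Every integrand in (22) vanishes outside $\overline U$. Together with Proposition 3(a) and (21), this proves assertion 1.

Take $\psi=1$ near $\overline U$. By (19),
$$
\langle\mathcal D(t),1\rangle=t\int_{\mathbb T}\gamma\,ds+\int(e_*-e)(t)\,dx .
$$
The last integral is nonnegative for every $t>0$ by (21), and it is zero for almost every $t$. This proves assertion 2.

Finally, the second line of (22) is $O(t^2)\|\psi\|_{C^1}$, because its coefficients are bounded and supported in a space-time set of measure $O(t^2)$. Assertion 3 now follows from (18) and (20). $\blacksquare$
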